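\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem*{thmprime}{Theorem 1$'$}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Grp}{\mathsf{Grp}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\As}{\mathsf{As}}
\newcommand{\HN}{\mathsf{HN}}
\newcommand{\Ta}{\mathsf{Ta}}
\newcommand{\Loop}{\mathsf{Loop}}
\newcommand{\Hopf}{\mathsf{Hopf}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\VV}{\mathsf{V}}
\newcommand{\AP}{\mathsf{A}}
\newcommand{\CP}{\mathsf{C}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{The coherence laws of groups up to homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
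We study the cofibrant resolutions of the algebraic theory of groups.
We prove that there is a resolution with a single cell in each dimension $n$, which is an operation in $n+2$ variables, and that these numbers cannot be lowered.
The first two cells are the division and a homotopy for the Higman--Neumann law. The other cells are Stasheff's associahedra.
We deduce a resolution of finite type of the prop of cocommutative Hopf algebras in characteristic zero, together with a homotopy transfer theorem, in answer to a question of Loday.
We also prove that $k$-fold loop spaces, for every $k\leq\infty$, are characterized by one operation $D^n\times X^{n+2}\rightarrow X$ in each dimension $n$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Grp$ be the algebraic theory of groups. In this paper, a \emph{theory} $\TT$ is always pointed.
It consists of sets or simplicial sets $\TT(r)$ of operations in $r$ variables, with $\TT(0)=\{e\}$, of projections $x_1,\dots,x_r\in\TT(r)$, and of associative and unital substitution maps $\TT(s)\times\TT(r)^s\rightarrow\TT(r)$.
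Thus $\Grp(r)$ is the free group on $r$ letters.
A theory, unlike an operad, lets us repeat and drop variables, as we must do to write $xx^{-1}=e$.
Simplicial theories form a model category whose weak equivalences and fibrations are detected in each arity (see~\cite{Quillen,Rezk}).

We attach a \emph{cell} of dimension $n$ and arity $r$ to $\TT$ when we freely add a family of operations in $r$ variables, parameterized by an $n$-ball, with prescribed values in $\TT(r)$ on the boundary.
A \emph{cell theory} is built from the initial theory by attaching cells in order of increasing dimension.
A \emph{resolution} of a theory $\UU$ is a cell theory equipped with a weak equivalence to $\UU$.
An action of a cell theory on a pointed space $X$ is a list of based maps $D^n_+\wedge X^r\rightarrow X$, one for each cell, whose boundary values are given by fixed formulas in the previous maps.
The basic example is the theory $\As$ of Stasheff's associahedra~\cite{Stasheff}. It has one cell $K_{n+2}$ of dimension $n$ and arity $n+2$ for each $n\geq 0$, and it encodes the associative law up to homotopy.

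The first question in Loday's list of problems~\cite[\S 1]{Loday} is: what is a group up to homotopy?
Loday makes it precise by passing to group algebras. He asks for a notion of cocommutative Hopf algebra up to homotopy, with its unit, counit and antipode, that satisfies a homotopy transfer theorem.
Resolutions exist for formal reasons~\cite{BoardmanVogt,Rezk}, so the problem is to find their generators.
The usual substitutes do not provide them.
In a grouplike $A_\infty$-space, and in Bousfield's simplicial description of loop spaces (see~\cite{Bergner}), invertibility is a condition rather than an operation, while the theory of Badzioch--Chung--Voronov~\cite{BCV} uses all natural operations at once.
Laplaza's coherence theorem~\cite{Laplaza} covers the dimensions $n\leq 2$.
Malbos--Mimram~\cite{MalbosMimram} and Ikebuchi~\cite{Ikebuchi} derive linear resolutions, and bounds on the number of axioms, from complete rewriting systems.
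On the linear side, Markl~\cite{Markl} found the generators of the minimal model of bialgebras without unit, counit or antipode.

We show that groups require exactly as much coherence data as the associative law alone:

\begin{thm}\label{thm:groups}
The theory $\Grp$ has a resolution with exactly one cell in each dimension $n\geq 0$, and this cell has arity $n+2$.
Every resolution of $\Grp$ has, for each $n\geq 0$, a cell of dimension $n$ and of arity at least $n+2$.
\end{thm}

To state the linear version, we write a Hopf algebra over a field $\kk$ as $X=\kk\oplus Y$, where $Y$ is the kernel of the counit, and we denote the complement of the unit in $X^{\otimes r}$ by
$X^{[r]}=\bigoplus_{\varnothing\neq S\subset\{1,\dots,r\}}Y^{\otimes S}$.
Let $\Hopf$ be the prop of the operations on $Y$, for $X$ a cocommutative Hopf algebra.
Let $W(m)=\mathrm{Lie}(m)^{\vee}\otimes\mathrm{sgn}$ be the representation of $\Sigma_m$ that indexes the generating operations of $C_\infty$-structures.

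\begin{thm}\label{thm:Hopf}
Assume that $\kk$ has characteristic zero. The prop $\Hopf$ has a cofibrant quasi-free resolution $\Hopf_\infty$ generated by operations
\begin{align*}
\Delta_m&: Y\rightarrow Y^{\otimes m} && \text{of degree $m-2$}\quad(m\geq 2),\\
\delta_{n,m}&: X^{[n+2]}\rightarrow Y^{\otimes m} && \text{of degree $n+m-1$}\quad(n\geq 0,\ m\geq 1),
\end{align*}
with the symmetry type $W(m)$ on the outputs, where the $\Delta_m$ form a $C_\infty$-coalgebra structure.
Every deformation retract of a cocommutative dg Hopf algebra, or of an algebra over $\Hopf_\infty$, inherits a $\Hopf_\infty$-structure.
\end{thm}

We derive this result from Theorem~\ref{thm:groups}, and we obtain the resolution of Theorem~\ref{thm:groups} from a classical fact.
Higman and Neumann~\cite{HigmanNeumann} proved that the binary operations on a non-empty set that satisfy the single law
\begin{equation}\label{eq:HN}
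x/\bigl((((x/x)/y)/z)/(((x/x)/x)/z)\bigr)=y
\end{equation}
are exactly the divisions $x/y=xy^{-1}$ of group structures.
Let $\HN$ be the cell theory with a $0$-cell $x/y$ and a $1$-cell from the right-hand side of~\eqref{eq:HN} to the left-hand side, so that $\pi_0\HN=\Grp$.
We put $xy=x/(e/y)$.
An edge path from $(xy)z$ to $x(yz)$ in $\HN(3)$ is a proof of the associative law from~\eqref{eq:HN}.
It defines a morphism $\As^{(1)}\rightarrow\HN$ on the part of $\As$ spanned by $K_2$ and $K_3$, along which we can attach the remaining associahedra.
The first half of Theorem~\ref{thm:groups} then follows from:

\begin{thm}\label{thm:goal}
For a suitable choice of this path, the morphism $\HN\sqcup_{\As^{(1)}}\As\rightarrow\Grp$ is a weak equivalence.
\end{thm}

We prove this theorem in the first section. In outline, a linearization of theories detects weak equivalences as soon as $\pi_0$ is the theory of groups, and the linearizations of~\eqref{eq:HN} and of the associative law differ by a change of basis.
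The second section deals with Hopf algebras.
In the third section, we show that the theory of $k$-fold loop spaces has a resolution of the same size for every $k\leq\infty$.

We prove that the path of Theorem~\ref{thm:goal} and the differential of $\Hopf_\infty$ exist, but we do not write them in closed form, and we do not treat Hopf algebras in positive characteristic.
A resolution of $\Grp$ in closed form, with four more cells, is given in~\S\ref{subsec:remark}.

\section{Proof of the statements on groups}

We first set up the linearization of theories and establish its two general properties.
We then compute it for $\As$ and for $\HN$, and we deduce Theorems~\ref{thm:goal} and~\ref{thm:groups}.

\subsection{Cell theories}\label{subsec:cells}
An $n$-ball is a pair of finite simplicial sets $(B,\partial B)$ whose realization is homeomorphic to $(D^n,S^{n-1})$.
Let $\Fr_r(B)$ be the free theory on a simplicial set $B$ of operations of arity $r\geq 1$.
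A cell attachment is a pushout along $\Fr_r(\partial B)\rightarrow\Fr_r(B)$.
Hence a cell theory is cofibrant, and it is free in each simplicial degree.
The operations of a free theory are the terms, in the variables and in $e$, that have no subterm of the form $\sigma(e,\dots,e)$.

In the theory $\As$, the ball $K_2$ is a point, $K_3$ is an interval made of any finite number of edges, and $K_r$, for $r\geq 4$, is the cone on the union of its facets $K_p\circ_iK_q\cong K_p\times K_q$, where $p+q=r+1$.
The morphism $\As\rightarrow\Grp$ carries $K_r$ to the word $x_1\cdots x_r$.

\subsection{The linearization of a theory}\label{subsec:linearization}
Let $\Pi$ be either $\Grp$ or the theory $\Ab$ of abelian groups, which we need in~\S\ref{sec:loops}.
We put $F_r=\Pi(r)$. For such a free algebra $F$, we set $\Lambda_F=\Z[F]$ in the first case and $\Lambda_F=\Z$ in the second.
We write $\Lambda_F\langle S\rangle$ for the free module on a pointed set $S$, modulo the base point.

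A \emph{module} $M$ assigns a $\Lambda_F$-module $M(F)$ to each finitely generated free $\Pi$-algebra $F$, functorially in $F$, with $M(F_0)=0$.
The modules $P_r(F)=\Lambda_F\langle F^r\rangle$ satisfy $\Hom(P_r,M)=M(F_r)$, and so they are projective.
We write $[g_1,\dots,g_r]$ for their generators.
The commuting idempotents that replace one entry by the unit give a splitting
\begin{equation}\label{eq:splitting}
P_r\cong\bigoplus_{j=1}^rQ_j^{\oplus\binom{r}{j}},
\end{equation}
where $Q_j$ is the quotient of $P_j$ by the tuples in which some entry is the unit.

Modules are the same as abelian group objects among the theories over $\Pi$ (see~\cite{JibladzePirashvili}).
Indeed, such an object is a split extension $M(F_r)\rtimes F_r$ in each arity, and additivity forces the substitution rule
$(m,v)(u_1,\dots,u_s)=\bar u_*(m)\cdot v(u_1,\dots,u_s)$.
Here and below, a bar denotes the image in $\Pi$, and we regard $\bar u$ as a homomorphism $F_s\rightarrow F_r$.
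The left adjoint $\Omega$ of the forgetful functor carries a theory $\VV$ over $\Pi$ to the module generated by elements $dv\in\Omega\VV(F_r)$, for $v\in\VV(r)$, subject to $dx_i=de=0$ and to the chain rule
\begin{equation}\label{eq:chain rule}
d\bigl(v(u_1,\dots,u_s)\bigr)=dv(\bar u_1,\dots,\bar u_s)+\sum_i\partial_i\bar v(\bar u_1,\dots,\bar u_s)\cdot du_i.
\end{equation}
The $\partial_i\bar v$ are the Fox derivatives of the word $\bar v$, or the coefficients of the linear form $\bar v$ when $\Pi=\Ab$.
If $\VV$ is free, then $\Omega\VV$ has one summand $P_r$ for each generator of arity $r$.

For a simplicial theory $\UU$ over $\Pi$, let $L(\UU)$ be the normalized chain complex of $\Omega\UU'$, where $\UU'$ is a degreewise free cofibrant replacement of $\UU$.
We have $H_0L(\UU)=\Omega(\pi_0\UU)$, and we write $L(\UU,\TT)$ for the cone of the map induced by a morphism $\TT\rightarrow\UU$.
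For a cell theory $\TT$, the skeletal filtration shows that $L(\TT)$ is homotopy equivalent to a \emph{cellular complex} $C(\TT)$.
This complex has one summand $P_r$ in degree $n$ for each cell of dimension $n$ and arity $r$, generated by the image under $d$ of the fundamental chain of the ball.

\begin{lemm}\label{lemm:Hurewicz}
Let $\TT\rightarrow\UU$ be a morphism of simplicial theories with $\pi_0\TT=\pi_0\UU=\Pi$.
It is $n$-connected in each arity if and only if $H_iL(\UU,\TT)=0$ for $i\leq n$.
In this case, and for $n\geq 1$, the map $d$ induces a bijection $\pi_{n+1}(\UU(r),\TT(r))\cong H_{n+1}L(\UU,\TT)(F_r)$ at every base point.
\end{lemm}

\begin{proof}
We may assume that $\TT\subset\UU$ and that both theories are cofibrant and degreewise free.
Let $\mathcal{E}$ be the category of presheaves of abelian groups on the category of finitely generated free theories over $\Pi$.
The abelian group objects over $\Pi$ form the full subcategory of the presheaves that carry finite coproducts to products.
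Let $\lambda$ be the left adjoint of this inclusion.
A theory $\VV$ over $\Pi$ defines the presheaf $\Z[\VV]=\Z[\Hom_{/\Pi}(-,\VV)]$, and $\lambda\Z[\VV]=\Omega\VV$.
If $\VV$ is free, then $\Z[\VV]$ is a filtered colimit of projective objects of $\mathcal{E}$, so the higher derived functors of $\lambda$ vanish on it.
Therefore $L(\UU,\TT)=\mathbb{L}\lambda(\Z[\UU]/\Z[\TT])$.

Let $\TT_w$ and $\UU_w$ be the components that lie over $w\in\Pi(r)$.
On the free theory with generators over $w_1,\dots,w_p$, the complex $\Z[\UU]/\Z[\TT]$ computes the homology of the pair $(\prod_i\UU_{w_i},\prod_i\TT_{w_i})$.
Suppose that $H_i(\UU_w,\TT_w)=0$ for all $w$ and all $i\leq n$, as is the case for $n=0$.
By the K\"unneth formula, the homology presheaves vanish in degrees $\leq n$, and the one of degree $n+1$ carries coproducts to products.
It is therefore fixed by $\lambda$.
We get that $H_iL(\UU,\TT)=0$ for $i\leq n$, and that $d$ induces $H_{n+1}(\UU_w,\TT_w)\cong H_{n+1}L(\UU,\TT)(F_r)$.
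By induction, $L(\UU,\TT)$ and the family of the pairs $(\UU_w,\TT_w)$ have their first homology in the same degree.

Since $\pi_0\TT=\Pi$, the operations of $\TT$ make $(\UU(r),\TT(r))$ a group up to homotopy in the category of pairs.
All components are thus equivalent, the fundamental groups are abelian, and they act trivially on the relative homotopy groups.
The lemma now follows from the relative Hurewicz theorem.
\end{proof}

\subsection{The comparison with the homology of algebras}\label{subsec:comparison}
Let $\VV$ be a theory over $\Pi$, and let $Z$ be a $\VV$-algebra with a morphism $z\mapsto\bar z$ to a free $\Pi$-algebra $F$.
The \emph{module of differentials} $D_{\VV}(Z)$ is the quotient of $\Lambda_F\langle Z\rangle$ by the elements
\begin{equation}\label{eq:differentials}
[v(z_1,\dots,z_r)]-\sum_i\partial_i\bar v(\bar z_1,\dots,\bar z_r)[z_i].
\end{equation}
Thus $D_{\Grp}(F)$ is the augmentation ideal of $\Z[F]$, and $D_{\Ab}(F)=F$.
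For a simplicial theory $\UU$ over $\Pi$, let $\beta(\UU)(F)$ be the value at $F$ of the left derived functor of $D_{\UU}$.
We compute it, functorially in $F$, on the bar resolution $\mathrm{diag}\,\UU^{\bullet+1}(F)$, where we regard $\UU$ as a monad on pointed simplicial sets.
A weak equivalence of theories induces a Quillen equivalence on algebras~\cite{Rezk}, so $\beta$ preserves weak equivalences.

\begin{lemm}\label{lemm:comparison}
There is an exact triangle $L(\UU)\rightarrow P_1\rightarrow\beta(\UU)$ in the derived category of modules.
The homology of $L(\Pi)$ is concentrated in degree zero, where it is the kernel $J$ of the surjection $P_1\rightarrow D_{\Pi}$.
If $\pi_0\UU=\Pi$, then $d:\pi_1\UU(r)\rightarrow H_1L(\UU)(F_r)$ is surjective at every base point.
\end{lemm}

\begin{proof}
We define a two-term complex $E_{\VV}(Z)$ as follows.
In degree $0$ we put $\Lambda_F\langle Z\rangle$.
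In degree $1$ we put the $\Lambda_F$-module generated by symbols $dv(z_1,\dots,z_r)$, subject to the relations of~\S\ref{subsec:linearization} and to $dv(e,\dots,e)=0$.
The differential carries such a symbol to the element~\eqref{eq:differentials}.
This complex is natural in $\VV$ and in $Z$, and $E_{\VV}(F)$ is the cone of a map $\Omega\VV(F)\rightarrow P_1(F)$.

Suppose that $\VV$ is free on operations $\sigma$ of arities $r_\sigma$.
The term of degree $1$ is then $\bigoplus_\sigma\Lambda_F\langle Z^{r_\sigma}\rangle$, so both terms depend only on the pointed set underlying $Z$.
Since the bar resolution has an extra degeneracy, the map $\mathrm{Tot}\,E_{\VV}(\VV^{\bullet+1}(F))\rightarrow E_{\VV}(F)$ is a quasi-isomorphism.
If moreover $Z$ is the free algebra on a pointed set $S$, then each element of $Z\setminus S$ is uniquely of the form $\sigma(z)$ with $z\neq(e,\dots,e)$.
An induction on the length of terms shows that the differential of $E_{\VV}(Z)$ is injective.
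Hence the map $\mathrm{Tot}\,E_{\VV}(\VV^{\bullet+1}(F))\rightarrow D_{\VV}(\VV^{\bullet+1}(F))$ is a quasi-isomorphism too.
We apply these natural maps in each simplicial degree of a degreewise free replacement of $\UU$, and we obtain the triangle.

The free algebra $F$ is cofibrant over $\Pi$, so $\beta(\Pi)\simeq D_{\Pi}$. This gives the second assertion.
The third follows from Lemma~\ref{lemm:Hurewicz}, applied to the $1$-connected morphism $\UU\rightarrow\Pi$, because $H_1L(\Pi)=0$.
\end{proof}

\subsection{The linearization of the associahedra and of the Higman--Neumann law}\label{subsec:computations}
We now take $\Pi=\Grp$. Consider the bar differential
\begin{equation*}
\partial[g_1,\dots,g_r]=g_1[g_2,\dots,g_r]+\sum_{i=1}^{r-1}(-1)^i[g_1,\dots,g_ig_{i+1},\dots,g_r]+(-1)^r[g_1,\dots,g_{r-1}].
\end{equation*}
The bar resolution of a group stays exact when we divide it by the tuples $[1,\dots,1]$, and also when we normalize it.
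Thus $P_2\leftarrow P_3\leftarrow\cdots$ and $Q_2\leftarrow Q_3\leftarrow\cdots$ are both projective resolutions of $J$.

\begin{lemm}\label{lemm:associahedra}
Up to the signs of the generators, $C(\As)$ is the complex $P_2\leftarrow P_3\leftarrow\cdots$.
The map $L(\As)\rightarrow L(\Grp)$ is a quasi-isomorphism.
\end{lemm}

\begin{proof}
By the chain rule, the image under $d$ of a simplex of the facet $K_p\times K_q$ is the sum of two terms, each of which depends only on one projection of this simplex.
The fundamental chain of the facet projects to zero on a factor of smaller dimension.
So only the facets with $p=2$ or $q=2$ contribute to the differential.
With the usual orientations, for which the cellular chains of the associahedra form the $A_\infty$-operad, these contributions are the terms of $\pm\partial$.
In degree zero, the generator $d(x_1x_2)$ goes to $-\partial[x_1,x_2]\in J(F_2)$, and we conclude by Lemma~\ref{lemm:comparison}.
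\end{proof}

The complex $C(\HN)$ has the form $\chi:P_3\rightarrow P_2$, and its cokernel is $\Omega(\pi_0\HN)=J$.

\begin{lemm}\label{lemm:HN}
There is an isomorphism of complexes $\theta:C(\As^{(1)})\rightarrow C(\HN)$ that induces the identity of $J$.
\end{lemm}

\begin{proof}
The chain rule for the division reads $d(u/v)=[\bar u,\bar v]+du-\bar u\bar v^{-1}dv$.
We write $c=ab^{-1}$ throughout. The linearization of the identity $(a/z)/(b/z)=a/b$ is the map
\begin{equation*}
w[a,b,z]=[az^{-1},bz^{-1}]+[a,z]-c[b,z]-[a,b].
\end{equation*}
The automorphisms $[f,g]\mapsto-[fg,g]$ and $[f,g,h]\mapsto[fgh,gh,h]$ carry $\partial$ to $w$.
The first one induces the identity of $J$, by the chain rule applied to $(fg)/g=f$.
It remains to check that $\chi$ and $w$ differ by an automorphism of $P_3$.

We put $x=b^{-1}$ and $y=a^{-1}$ in~\eqref{eq:HN}, and we multiply its linearization by $-a$.
This amounts to composing $\chi$ with an automorphism of $P_3$.
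The result is $w+q\epsilon$, where $\epsilon[a,b,z]=[a,b]$ and
\begin{equation*}
q[a,b]=[a,b]+[1,a^{-1}]-c[1,b^{-1}]+(1-c)[b^{-1},b^{-1}]-a[b^{-1},c].
\end{equation*}
Let $\kappa(u)=[u,u,1]-[u,u,u]$ and $\zeta(u,v)=[u,v,v]+uv^{-1}\kappa(v)$. Since $[1,1]=0$, we have
\begin{gather*}
w\kappa(u)=[u,u],\qquad\epsilon\kappa(u)=0,\qquad w\zeta(u,v)=[uv^{-1},1],\qquad\epsilon\zeta(u,v)=[u,v],\\
w[c,b^{-1},c]=[1,a^{-1}]+[c,c]-a[b^{-1},c]-[c,b^{-1}],\\
w[c,1,b^{-1}]=[a,b]+[c,b^{-1}]-c[1,b^{-1}]-[c,1].
\end{gather*}
We define $\xi:P_2\rightarrow P_3$ by
\begin{equation*}
\xi[a,b]=[c,b^{-1},c]+[c,1,b^{-1}]+(1-c)\kappa(b^{-1})-\kappa(c)-\zeta(a,b)-\zeta(c,1)+3\zeta(1,c^{-1}).
\end{equation*}
The formulas above give $w\xi=q$ and $(1+\epsilon\xi)[a,b]=[c,b^{-1}]+3[1,c^{-1}]$.
The map $\tau[a,b]=[c,b^{-1}]$ is an involution, and $\tau(1+\epsilon\xi)=1+3\nu$, where $\nu[a,b]=[c,c]$ satisfies $\nu^2=0$.
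Hence $1+\epsilon\xi$ is invertible, and so is $1+\xi\epsilon$.
As $w+q\epsilon=w(1+\xi\epsilon)$, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:goal}]
Let $\phi_0:P_2\rightarrow P_2$ be the linearization of the term $xy=x/(e/y)$.
Both $\phi_0$ and $\theta_0$ induce the identity of $J$, so $\phi_0-\theta_0=\chi s$ for some $s:P_2\rightarrow P_3$.
We put $\phi_1=\theta_1+s\partial$. Then $\phi$ is a chain map homotopic to $\theta$.

Take any edge path $\alpha$ from $(xy)z$ to $x(yz)$ in $\HN(3)$.
The difference $\phi_1[x,y,z]-d\alpha$ is a cycle, and by Lemma~\ref{lemm:comparison} it is the image of a loop.
We concatenate $\alpha$ with this loop.
The resulting morphism $\As^{(1)}\rightarrow\HN$ induces the quasi-isomorphism $\phi$.

Let $\TT=\HN\sqcup_{\As^{(1)}}\As$.
We have $L(\TT,\HN)\simeq L(\As,\As^{(1)})$, so $L(\As)\rightarrow L(\TT)$ is a quasi-isomorphism.
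By Lemma~\ref{lemm:associahedra}, so is $L(\TT)\rightarrow L(\Grp)$.
The new cells have dimension at least two, so $\pi_0\TT=\pi_0\HN=\Grp$, and Lemma~\ref{lemm:Hurewicz} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
The theory of Theorem~\ref{thm:goal} has the required cells.
For the lower bound, consider the module $M(F)=\bigwedge^{n+2}F^{\mathrm{ab}}$, with the trivial action of $F$.
The group $\Hom(Q_j,M)$ is spanned by the monomials of $\bigwedge^{n+2}\Z^j$ that involve all the basis vectors.
It is $\Z$ for $j=n+2$, and zero otherwise.
For any resolution $\TT$ of $\Grp$, the complex $C(\TT)$ is homotopy equivalent to $Q_2\leftarrow Q_3\leftarrow\cdots$, whence $H^n\Hom(C(\TT),M)=\Z$.
But $\Hom(P_r,M)=0$ for $r<n+2$. So $\TT$ has a cell of dimension $n$ and of arity at least $n+2$.
\end{proof}

\subsection{Homotopy transfer}\label{subsec:transfer}
We recall the standard argument (see~\cite{Fresse} for props).
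Let $i:X'\rightarrow X$ be an injective weak equivalence of pointed Kan complexes.
Let $\End_X(r)=\Map_*(X^r,X)$, and let $\End_i$ be the theory of the pairs of operations on $X'$ and $X$ that commute with $i$.
The projection $\End_i\rightarrow\End_{X'}$ is a pullback of the maps $\Map_*(X^r,X)\rightarrow\Map_*(X'^r,X)$, hence an acyclic fibration.
It follows that $\End_i\rightarrow\End_X$ is a weak equivalence between fibrant theories.
Thus an action of a cell theory on $X'$ extends to $X$, and an action on $X$ is homotopic to one that restricts to $X'$.

Since a resolution $\TT\rightarrow\UU$ induces a Quillen equivalence on algebras, a pointed Kan complex carries an action of $\TT$ if and only if it is weakly equivalent to a $\UU$-algebra.
For $\UU=\Grp$, these are the loop spaces.

\subsection{Remark}\label{subsec:remark}
We can dispense with the choice of a path at the cost of four cells.
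We add to $\As$ two binary operations $x\backslash y$ and $x/y$, and two homotopies $x(x\backslash y)\sim y$ and $(x/y)y\sim x$.
A non-empty semigroup with such operations is a group, so the resulting theory $\TT$ satisfies $\pi_0\TT=\Grp$.
The differential of the complex $C(\TT)/C(\As)$ carries the two homotopies to $x\cdot d(x\backslash y)$ and $d(x/y)$, and hence is an isomorphism.
By Lemmas~\ref{lemm:Hurewicz} and~\ref{lemm:associahedra}, this theory is a resolution of $\Grp$.

\section{The case of Hopf algebras}

We now prove Theorem~\ref{thm:Hopf}, over a field $\kk$ of characteristic zero.
The dg props are the algebras over a colored operad.
They form a model category, with the quasi-isomorphisms as weak equivalences and the surjections as fibrations, in which sifted homotopy colimits are computed on the underlying complexes (see~\cite{Fresse,PavlovScholbach}).
Let $\mathcal{F}$ be the free prop functor, and let $M$ be a representation of $\Sigma_a\times\Sigma_b$.
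To attach the cell $M$ in degree $d$ is to form a homotopy pushout along $\mathcal{F}(M[d-1])\rightarrow\mathcal{F}(0)$.
For a cofibrant prop, we do so by freely adding $M$ in degree $d$, with a prescribed differential.
A prop built from cells is thus cofibrant and quasi-free.

A discrete theory $\VV$ defines a cartesian category, with objects $X^a$ and morphism sets $\VV(a)^b$.
We linearize this category and we split the idempotent $e$, so that $X=\kk\oplus Y$.
Let $\Lin(\VV)$ be the prop formed by the tensor powers of $Y$. Its component with $a$ inputs and $b$ outputs is a natural direct summand of $\kk[\VV(a)^b]$.
By Fox's theorem~\cite{Fox}, an action of $\Lin(\VV)$ on $Y$, in any additive symmetric monoidal $\kk$-linear category, is a cocommutative coalgebra structure on $X$ together with an action of $\VV$ by coalgebra maps, where the counit and $e$ are the projection and the inclusion of $\kk$.
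In particular $\Lin(\Grp)=\Hopf$, and the initial theory gives the prop $\AP$ of cocommutative coalgebras without counit.
For a simplicial theory $\TT$, we still write $\Lin(\TT)$ for the dg prop of normalized chains.

Let $\CP$ be the prop of $C_\infty$-coalgebras, generated by the operations $\Delta_m$.
The commutative operad is Koszul (see~\cite{LodayVallette}), so $\CP\rightarrow\AP$ is an acyclic fibration.
The object $X^{[r]}$ is a cocommutative coalgebra in the additive envelope of $\AP$.
Since the $C_\infty$-operad is cofibrant, we can lift this structure to a $C_\infty$-coalgebra structure in the additive envelope of $\CP$. We fix such a lift for each $r$.

Let $\Theta$ be a finite set of operation symbols of positive arities.
We define $\CP\langle\Theta\rangle$ by freely adding to $\CP$, for each $\sigma\in\Theta$ of arity $r$, an $\infty$-morphism of $C_\infty$-coalgebras from $X^{[r]}$ to $Y$.
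Its components $\sigma_m:X^{[r]}\rightarrow Y^{\otimes m}$, for $m\geq 1$, have degree $m-1$ and symmetry type $W(m)$, and we can attach them as cells in the order of increasing $m$.
We define $\AP\langle\Theta\rangle$ in the same way.

\begin{lemm}\label{lemm:free}
The prop $\CP\langle\Theta\rangle$ is a resolution of $\Lin(\VV)$, where $\VV$ is the free theory on $\Theta$.
\end{lemm}

\begin{proof}
The prop $\CP\langle\Theta\rangle$ is spanned by directed acyclic graphs.
Each vertex carries a component $Y^{\otimes S}\rightarrow Y^{\otimes m}$ of some $\sigma_m$.
A tree of coproducts, possibly trivial, is grafted on each output of a vertex and on each input of the graph.
We filter by the sum of the degrees of the vertices.
The differential of $\sigma_m$ lowers this sum, so only the differential of the trees remains in the associated graded complex.
Therefore $\CP\langle\Theta\rangle\rightarrow\AP\langle\Theta\rangle$ is a quasi-isomorphism.

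In $\AP\langle\Theta\rangle$, the differential of a vertex has two kinds of terms.
Those of the first kind replace $\sigma_m$ by $\sigma_{m-1}$ followed by a coproduct.
Those of the second kind split the vertex in two: its outputs are distributed among the new vertices, and each of its inputs is sent to one of them or copied to both.
Let the \emph{weight} of a graph be the number of directed paths from a vertex to an output of the graph. This is a variant of the path grading used in~\cite{MarklVoronov}.
The terms of the first kind preserve the weight and the number of vertices.
The terms of the second kind do not increase the weight, and they add a vertex.
As there is no counit, the number of vertices is at most the weight.

We filter by the weight, and we then give each graded piece its finite filtration by the number of vertices. Only the terms of the first kind remain.
The resulting complex is a direct sum over the shapes of graphs.
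A shape records the labels $(\sigma,S)$ and tells which vertex, or which input of the graph, feeds each input of a vertex and each output of the graph. It does not tell which output of that vertex is used.
The summand of a shape is a tensor product over the vertices.
The factor of a vertex that feeds $u\geq 1$ places is the Koszul complex of the commutative operad in arity $u$, which is acyclic for $u\geq 2$, and is $\kk$ in degree zero for $u=1$.

Thus the homology of $\AP\langle\Theta\rangle$ is concentrated in degree zero.
There, it is the prop of the cocommutative coalgebras equipped with coalgebra maps $\sigma_1:X^{[r]}\rightarrow Y$, which is $\Lin(\VV)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hopf}]
We regard $\Lin$ as a functor from the $\infty$-category of simplicial theories to the $\infty$-category of dg props under $\CP$.
Its source is freely generated under sifted colimits by the finitely generated free theories~\cite[\S 5.5.9]{HTT}.
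The functor preserves sifted colimits, because each component of $\Lin(\TT)$ is a natural summand of the chains on $\TT(a)^b$.
It preserves finite coproducts of these generators by Lemma~\ref{lemm:free}, because $\CP\langle\Theta\rangle$ is the coproduct under $\CP$ of the cofibrant props $\CP\langle\sigma\rangle$.
So it preserves all colimits~\cite[Proposition 5.5.8.15]{HTT}.

In particular, $\Lin$ carries $\Fr_r(\partial B)\rightarrow\Fr_r(B)$ to the map $S^{n-1}\otimes\CP\langle\sigma\rangle\rightarrow\CP\langle\sigma\rangle$, where $\sigma$ has arity $r$ and the copower is formed under $\CP$.
The cell filtration of $\CP\langle\sigma\rangle$ exhibits this map as a composite of cobase changes of the pushout-products of $S^{n-1}\rightarrow *$ with the cells.
The free functor preserves colimits, and the pushout-product of $S^{n-1}\rightarrow *$ with $M[d-1]\rightarrow 0$ is $M[d+n-1]\rightarrow 0$.
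Consequently, when we attach a cell of dimension $n$ and arity $r$ to a cell theory $\TT$, we attach to $\Lin(\TT)$ one copy of each cell $\sigma_m$, with its degree raised by $n$.

We apply this to the successive cells of the resolution $\TT$ of Theorem~\ref{thm:groups}, starting from $\CP$.
We obtain a cofibrant quasi-free prop $\Hopf_\infty$ with the stated generators, which is equivalent to $\Lin(\TT)\simeq\Hopf$.
All props are fibrant, so this equivalence is realized by a morphism $\Hopf_\infty\rightarrow\Hopf$.

The argument of~\S\ref{subsec:transfer} applies to the endomorphism props of an injective quasi-isomorphism $Y'\rightarrow Y$.
It shows that a $\Hopf_\infty$-structure on $Y$ is homotopic to one that restricts to $Y'$.
Finally, let $X'$ be any deformation retract of the complex $X=\kk\oplus Y$, with inclusion $i$ and projection $p$.
The counit takes the value $1$ on $ip(1)$.
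Hence $X'=\kk\,p(1)\oplus Y'$, where $Y'=i^{-1}(Y)$, and $Y'\rightarrow Y$ is an injective quasi-isomorphism.
\end{proof}

\section{The case of iterated loop spaces}\label{sec:loops}

We fix $2\leq k\leq\infty$, and we take $\Pi=\Ab$.
For finite $k$, let $\Loop_k$ be the theory of all natural operations on $k$-fold loop spaces, so that $\Loop_k(r)$ is the singular complex of $\Omega^k(\bigvee_rS^k)$.
Let $\Loop_\infty$ be the colimit of these theories.
We have $\pi_0\Loop_k=\Ab$.
We use the following form of the recognition principle.
The functor $\Omega^k$ is an equivalence from the $\infty$-category of pointed $(k-1)$-connected spaces, or of connective spectra if $k=\infty$, to that of $\Loop_k$-algebras.
This $\infty$-category is freely generated under sifted colimits by the finite wedges of spheres $S^k$, or of sphere spectra (see~\cite{Badzioch,BCV} and~\cite[\S 7.1.4]{HA}).

\begin{thmprime}
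The theory $\Loop_k$ has a resolution with exactly one cell in each dimension $n\geq 0$, and this cell has arity $n+2$.
Every resolution of $\Loop_k$ has a cell in each dimension $n$, and it has such a cell of arity at least $n+2$ when $n+2$ is a prime power.
\end{thmprime}

By~\S\ref{subsec:transfer}, a pointed Kan complex $X$ is therefore weakly equivalent to a $k$-fold loop space if and only if it carries a sequence of maps $D^n_+\wedge X^{n+2}\rightarrow X$ with prescribed boundary values.
Only the formulas for these boundary values depend on $k$.

To prove the theorem, we construct a chain complex of the right size and we realize it by cells, following the method of Wall~\cite{Wall}.
We rely on results of Eilenberg and Mac Lane~\cite{EilenbergMacLane}.
For an abelian group $A$, the $k$-fold normalized bar construction of $\Z[A]$ computes the chains of $K(A,k)$, naturally in $A$ and compatibly with suspension.
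In positive degrees it has a basis of symbols $[a_1|_{i_1}a_2|_{i_2}\cdots|_{i_{j-1}}a_j]$, of degree $k+\sum_ti_t$, where $a_t\neq 0$ and $1\leq i_t\leq k$.
If $A$ is free, then $H_{k+2}K(A,k)$ is the divided square $\Gamma^2A$ for $k=2$, and $A/2$ for $k\geq 3$.
For $k=\infty$, we understand the stable versions of these statements.

\begin{lemm}\label{lemm:loops}
The complex $L(\Loop_k)$ is homotopy equivalent to the complex $N$ such that $N_n(A)$ is spanned by the symbols with $\sum_ti_t=n+1$.
The module $N_n$ is a direct sum of modules $Q_j$, where $Q_j$ occurs at most $\binom{n}{j-2}$ times.
There is a surjection $\eta:P_1\rightarrow H_1N$.
\end{lemm}

\begin{proof}
For $\Pi=\Ab$, the functor $D_{\Loop_k}$ is left adjoint to the restriction along $\Loop_k\rightarrow\Ab$.
The functors $Z\mapsto\mathbb{L}D_{\Loop_k}(\Omega^kZ)$ and $Z\mapsto\widetilde{C}_*(Z)[-k]$ preserve colimits.
On the finite wedges of spheres, both are concentrated in degree zero and naturally given by $H_k(Z)$.
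So they are equivalent.
We take $Z=K(A,k)$, and we get that $\beta(\Loop_k)$ is the reduced $k$-fold bar construction, shifted so that its bottom term $P_1$ lies in degree zero.

The map $P_1\rightarrow\beta(\Loop_k)$ of Lemma~\ref{lemm:comparison} is surjective on $H_0=A$.
Up to homotopy it is determined by an element of $H_0(\Z)=\Z$, which must be $\pm1$.
It is thus homotopic, up to sign, to the inclusion of the bottom term, and $L(\Loop_k)\simeq N$.
The bound counts the compositions of $n+1$ into $j-1$ parts.
Finally, $H_1N(A)$ is $\Gamma^2A$ or $A/2$, and is generated by the divided squares, or by the classes, of the elements of $A$.
\end{proof}

Tarski~\cite{Tarski} proved that the single law $x-(y-(z-(x-y)))=z$ characterizes the subtraction of abelian groups.
Let $\Ta$ be the cell theory with a $0$-cell $x-y$ and a $1$-cell for this law, so that $\pi_0\Ta=\Ab$.
Let $\UU$ be a fibrant, cofibrant and degreewise free replacement of $\Loop_k$.

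\begin{lemm}\label{lemm:Tarski}
There is a morphism $\Ta\rightarrow\UU$ over $\Ab$ such that $H_iL(\UU,\Ta)=0$ for $i\leq 1$.
\end{lemm}

\begin{proof}
We get a morphism $f$ over $\Ab$ by choosing a vertex for the subtraction and an edge for the law. It induces an isomorphism on $H_0L$.
The differential of $C(\Ta)$ is
\begin{equation*}
[x,y,z]\mapsto[x,x-z]-[y,y-x+z]+[z,x-y]-[x,y].
\end{equation*}
It carries $[a,a,a]$ to $2[a,0]-2[a,a]$, $[a,0,a]$ to $[a,a]$, and $[a,a,0]$ to $-[a,0]$.
So the map
$\iota[a]=[a,a,a]+2[a,0,a]+2[a,a,0]$
takes values in the cycles. It has the retraction $\rho[x,y,z]=[y+z-x]$.

By Lemma~\ref{lemm:comparison}, the map $(\eta-f_*\iota)\rho:P_3\rightarrow H_1L(\UU)$ is classified by a loop in $\UU(3)$.
We modify the edge by this loop.
Then $f_*\iota=\eta$, so $f$ is surjective on $H_1L$.
\end{proof}

\begin{lemm}\label{lemm:padding}
The complex $L(\UU,\Ta)$ is homotopy equivalent to a complex $R$ with $R_n=P_{n+2}$ for $n\geq 2$ and $R_n=0$ otherwise.
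\end{lemm}

\begin{proof}
The cone $G$ of $C(\Ta)\rightarrow N$ has the terms $G_0=N_0=Q_2$, $G_1=N_1\oplus P_2$, $G_2=N_2\oplus P_3$, and $G_n=N_n$ for $n\geq 3$.
It is exact in degrees $0$ and $1$. Hence $G_1\cong G_0\oplus Z_1$ and $G_2\cong Z_1\oplus Z_2$, where $Z_i$ is the module of cycles, and $G$ is homotopy equivalent to $Z_2\leftarrow G_3\leftarrow\cdots$.
We add to the latter the identity of $G_1$, placed in degrees $3$ and $2$.
We obtain a complex with $G_2\oplus G_0$ in degree $2$, with $G_3\oplus G_1$ in degree $3$, and with $N_n$ in degrees $n\geq 4$.

Let $a_n(j)$ be the number of summands $Q_j$ in degree $n$ of this complex.
We put $s_1(j)=0$ and
\begin{equation*}
s_n(j)=\binom{n+2}{j}-a_n(j)-s_{n-1}(j)\qquad(n\geq 2),
\end{equation*}
and we check that these integers are non-negative. We list the values for $j=1,\dots,5$.
By Lemma~\ref{lemm:loops} and~\eqref{eq:splitting}, we have
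\begin{equation*}
(3,3,1,0,0)\leq a_2\leq(3,5,3,1,0)\qquad\text{and}\qquad a_3\leq(2,3,4,3,1).
\end{equation*}
Thus $0\leq s_2\leq(1,3,3,1,0)$, and $a_3+s_2\leq(3,6,7,4,1)\leq(5,10,10,5,1)$, so $s_3\geq 0$.
For $n\geq 4$, we get by induction
\begin{equation*}
a_n(j)+s_{n-1}(j)\leq\binom{n}{j-2}+\binom{n+1}{j}\leq\binom{n+2}{j}.
\end{equation*}
We now add, for each $n\geq 2$, the identity of $\bigoplus_jQ_j^{\oplus s_n(j)}$ in degrees $n+1$ and $n$.
By~\eqref{eq:splitting}, the term of degree $n$ becomes isomorphic to $P_{n+2}$.
\end{proof}

\begin{proof}[Proof of Theorem 1$'$]
We construct morphisms $\TT^{(n)}\rightarrow\UU$, starting from $\TT^{(1)}=\Ta$, such that $L(\UU,\TT^{(n)})$ is equivalent to the part $R_{>n}$ of $R$ in degrees greater than $n$.
Given $\TT^{(n)}$, the generator of $R_{n+1}=P_{n+3}$ defines a class in $H_{n+1}L(\UU,\TT^{(n)})(F_{n+3})$.
By Lemma~\ref{lemm:Hurewicz} and simplicial approximation, this class is represented by an $(n+1)$-ball in $\UU(n+3)$, with its boundary lifted to $\TT^{(n)}(n+3)$.
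We attach the corresponding cell to get $\TT^{(n+1)}$.
The map $P_{n+3}[n+1]\simeq L(\TT^{(n+1)},\TT^{(n)})\rightarrow R_{>n}$ is homotopic to the inclusion of the bottom term, so its cone is equivalent to $R_{>n+1}$.
By Lemma~\ref{lemm:Hurewicz}, each morphism $\TT^{(n)}\rightarrow\UU$ is $n$-connected. The union of the $\TT^{(n)}$ is the required resolution.

Now let $\TT$ be any resolution of $\Loop_k$, so that $C(\TT)\simeq N$. It must have a $0$-cell.
Let $M(F)$ be the group of based functions $\Hom(F,\Z/2)\rightarrow\mathbb{F}_2$.
The complex $\Hom(N,M)$ is the dual of $N(\Z/2)$ with coefficients in $\mathbb{F}_2$.
For $n\geq 1$, its cohomology in degree $n$ is $H^{n+k+1}(K(\Z/2,k);\mathbb{F}_2)$, which is non-zero by Serre's computation~\cite{Serre}.
So $\TT$ has a cell of dimension $n$.

Suppose finally that $m=n+2$ is a power of a prime $p$, and take $M(F)=\bigwedge^m(F/p)$.
Only the symbols with $m$ entries contribute to $\Hom(N,M)$.
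There is none in degrees less than $n$, and the only one in degree $n$ is $[a_1|_1\cdots|_1a_m]$.
In degree $n+1$, exactly one index $i_t$ is equal to $2$.
The part with $m$ entries of the boundary of such a symbol is, up to sign, the signed sum of the $(t,m-t)$-shuffles.
On it, the cochain $a_1\wedge\dots\wedge a_m$ is multiplied by $\pm\binom{m}{t}$, which vanishes modulo $p$.
Thus $H^n\Hom(N,M)\neq 0$.
As $\Hom(P_r,M)=0$ for $r<m$, the theory $\TT$ has a cell of dimension $n$ and of arity at least $n+2$.
\end{proof}

\end{document}
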